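\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\Hs}{\mathcal{H}^s_\infty}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hdim}{dim_{\mathsf{H}}}

\title{Spread sequences and Lipschitz maps onto cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keleti, M\'ath\'e and Zindulka proved that the cube $[0,1]^k$ is a Lipschitz
image of every compact metric space, and of every analytic subset of a
complete separable metric space, whose Hausdorff dimension exceeds $k$.
We give a short proof that uses neither ultrametric subsets nor Frostman
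measures. A single finite induction shows that a set of large Hausdorff
content contains a long sequence with $d(x_i,x_j)^k\ge|i-j|$, and the map is
obtained from these sequences by compactness. As in the original proof,
Howroyd's theorem reduces the analytic case to the compact one.
\end{abstract}

\keywords{Lipschitz map, Hausdorff dimension, Hausdorff content,
metric space, analytic set, ball growing}

\maketitle

\section{Introduction}

How much structure does one have to find in a metric space in order to map it
onto $[0,1]^k$ by a Lipschitz map? The space must have positive
$k$-dimensional Hausdorff measure. For measurable subsets of $\R^k$ this is
enough, by a recent result of G\'asp\'ar \cite{Gaspar}. In general it is not:
Vitushkin, Ivanov and Melnikov \cite{VIM} gave a compact planar
counterexample for $k=1$. Keleti, M\'ath\'e and Zindulka showed that any
excess of dimension removes the obstruction.

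\begin{theorem}[{\cite[Theorem 1.1]{KMZ}}]\label{t:compact}
Let $k$ be a positive integer. Every compact metric space $K$ with
$\hdim K>k$ admits a Lipschitz surjection onto $[0,1]^k$.
\end{theorem}

Their main result \cite[Theorem 2.6]{KMZ} is the same statement for analytic
subsets of complete separable metric spaces. We give a simpler proof of it in
this generality (Theorem~\ref{t:analytic}).

The proof in \cite{KMZ} starts from the theorem of Mendel and Naor \cite{MN},
which provides a subset of almost full dimension that is bi-Lipschitz
equivalent to an ultrametric space. This subset is ordered linearly, the
distribution function of a Frostman measure is shown to map it onto an
interval, and a Peano curve takes the interval onto the cube. Mendel
simplified the proof of the Mendel--Naor theorem, first for doubling spaces
\cite{Mendel22} and recently for all compact spaces
\cite[Sections 2 and 3]{Mendel26}. Applied to a Frostman measure, his argument
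iterates a decomposition lemma of Bartal \cite{Bartal} to build an infinite
tree of compact sets, and then constructs and estimates a second measure on
the boundary of the tree. Combining \cite{Mendel26} with \cite{KMZ} gives the
shortest earlier proof of Theorem~\ref{t:compact} that we know of.

We keep only the Peano curve. The measures, the tree, the ultrametric and its
ordering are all replaced by the following integer-valued set function.

\begin{definition}\label{d:spread}
Fix $k$. A finite sequence $x_1,\dots,x_n$ in a metric space $(X,d)$ is
\emph{spread} if
\[
d(x_i,x_j)^k\ge|i-j|\qquad(1\le i,j\le n).
\]
For $E\subset X$ let $L(E)\in\{0,1,2,\dots,\infty\}$ be the supremum of the
number of terms of a spread sequence in $E$.
\end{definition}

In Section~\ref{s:content} we bound the Hausdorff content of an arbitrary set
$E$ in terms of $L(E)$. In Section~\ref{s:maps} we apply this bound to
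magnified copies of a compact space and pass to the limit. For
Theorem~\ref{t:compact} we quote only Tychonoff's theorem and the existence
of a H\"older Peano curve. For analytic sets we also quote, as \cite{KMZ}
does, Howroyd's theorem on compact subsets.

Several ideas are borrowed. The choice of a centre and a radius in Case~2 of
Lemma~\ref{l:main}, and the device of carrying a power of a maximum over
balls through the induction, come from Bartal's Ramsey decomposition
\cite{Bartal}, in the form used by Mendel \cite{Mendel22,Mendel26}. There
they are applied to a measure in order to select a subset. The new point is
to apply them to $L$ itself in order to construct a cover. The last step,
with the Peano curve and the extension, is that of \cite{KMZ}. Reductions to
finite configurations by compactness occur in related problems in
\cite[Lemma 3.1]{BK} and \cite{Gaspar}.

\section{Sets with no long spread sequence are small}\label{s:content}

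Let $(X,d)$ be any metric space, and let $B(x,r)$ denote the closed ball with
centre $x$ and radius $r$. Fix positive integers $k$ and $N$ and put
\begin{equation}\label{e:constants}
s=k\Bigl(1+\frac1N\Bigr),\qquad C=(8N+4)^s.
\end{equation}
The \emph{Hausdorff content} $\Hs(E)$ is the infimum of
$\sum_i(\diam U_i)^s$ over all countable covers $\{U_i\}$ of $E$. It is
subadditive, it is at most $(\diam E)^s$, and it is positive if $s<\hdim E$.

The function $L$ is monotone and vanishes only on the empty set. It is also
superadditive on sets that are far enough apart.

\begin{lemma}\label{l:add}
Let $E\subset X$ and $r>0$ satisfy $L(E)\le r^k$. If $P,Q\subset E$ and
$d(p,q)\ge r$ for all $p\in P$ and $q\in Q$, then $L(P)+L(Q)\le L(E)$.
\end{lemma}

\begin{proof}
Suppose not. Write a longest spread sequence of $Q$ after a longest spread
sequence of $P$, and keep the first $L(E)+1$ terms. Two terms from the same
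sequence still satisfy the inequality of Definition~\ref{d:spread}. Two terms
$x_i,x_j$ from different sequences satisfy
$d(x_i,x_j)^k\ge r^k\ge L(E)\ge|i-j|$. So $E$ contains a spread sequence with
$L(E)+1$ terms, a contradiction.
\end{proof}

The next lemma is the heart of the proof. We cover $E$ by removing one ball
at a time, and we pay for each ball by the decrease of $L$.

\begin{lemma}\label{l:main}
Let $E\subset X$, $r>0$ and $M\ge0$ satisfy
\[
L(E)\le r^k\qquad\text{and}\qquad
L\bigl(E\cap B(x,2Nr)\bigr)\le M\quad\text{for all }x\in E.
\]
Then $\Hs(E)\le CM^{1/N}L(E)$.
\end{lemma}

\begin{proof}
We use induction on $L(E)$, for all $r$ and $M$ at once. If $L(E)=0$ then $E$
is empty, so let $L(E)\ge1$. Decreasing first $r$ and then $M$, we may assume
that
\[
r^k=L(E)\quad\text{and}\quad M=\max_{x\in E}L(B_{2N}(x)),
\qquad\text{where } B_j(x)=E\cap B(x,jr).
\]
The maximum exists because $L$ takes finitely many values on subsets of $E$.

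It suffices to find $x\in E$ and $j\ge1$ such that
\begin{equation}\label{e:ball}
\Hs(B_{j+1}(x))\le CM^{1/N}L(B_j(x)).
\end{equation}
Indeed, let $Q=E\setminus B_{j+1}(x)$. Lemma~\ref{l:add} gives
$L(B_j(x))+L(Q)\le L(E)$. As $x\in B_j(x)$, we have $L(Q)<L(E)$, so the
induction hypothesis applies to $Q$ with the same $r$ and $M$. Hence
\begin{align*}
\Hs(E)&\le\Hs(B_{j+1}(x))+\Hs(Q)\\
&\le CM^{1/N}\bigl(L(B_j(x))+L(Q)\bigr)\le CM^{1/N}L(E).
\end{align*}

\emph{Case 1: $M>(r/2)^k$.} Choose $x\in E$ with $L(B_{2N}(x))=M$. The
diameter of $B_{2N+1}(x)$ is at most $(8N+4)r/2$, so
\[
\Hs(B_{2N+1}(x))\le C(r/2)^s\le CM^{1+1/N}.
\]
This is \eqref{e:ball} with $j=2N$.

\emph{Case 2: $M\le(r/2)^k$.} Choose $x\in E$ for which $m=L(B_N(x))\ge1$ is
as large as possible. The product of the $N$ ratios
$L(B_{j+1}(x))/L(B_j(x))$, $N\le j<2N$, is at most $M/m$. So one of these
ratios is at most $(M/m)^{1/N}$, that is,
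\[
m^{1/N}L(B_{j+1}(x))\le M^{1/N}L(B_j(x)).
\]
Let $F=B_{j+1}(x)$ for this $j$. Since $F\subset B_{2N}(x)$, we have
$L(F)\le M\le(r/2)^k<L(E)$. By the maximality of $m$, we also have
$L(F\cap B(y,Nr))\le m$ for all $y\in F$. Thus the induction hypothesis
applies to $F$ with $r/2$ and $m$ in place of $r$ and $M$. It gives
\[
\Hs(F)\le Cm^{1/N}L(F)\le CM^{1/N}L(B_j(x)),
\]
which is \eqref{e:ball}.
\end{proof}

\begin{corollary}\label{c:content}
Every subset $E$ of a metric space satisfies $\Hs(E)\le C\,L(E)^{s/k}$.
\end{corollary}

\begin{proof}
We may assume that $L(E)$ is finite. Apply Lemma~\ref{l:main} with $M=L(E)$
and any sufficiently large $r$.
\end{proof}

\section{Long spread sequences give maps onto cubes}\label{s:maps}

We begin by passing from finite sequences to a family of points indexed by an
interval. The map $g$ below need not be continuous or even measurable.

\begin{theorem}\label{t:interval}
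Let $k$ be a positive integer and let $(K,d)$ be a compact metric space with
$\hdim K>k$. Then there are $\lambda>0$ and $g\colon[0,1]\to K$ such that
\begin{equation}\label{e:g}
|u-v|^{1/k}\le\lambda\,d(g(u),g(v))\qquad(u,v\in[0,1]).
\end{equation}
\end{theorem}

\begin{proof}
Take $N$ so large that $s<\hdim K$ in \eqref{e:constants}. Then $\Hs(K)>0$,
so we can choose $\lambda>0$ with $\lambda^s\Hs(K)>C$.

Let $n\ge1$. In the metric $n^{1/k}\lambda d$ the content of $K$ exceeds
$Cn^{s/k}$, so $L(K)>n$ in this metric, by Corollary~\ref{c:content}. In
other words, there are $x_0,\dots,x_n\in K$ with
$\lambda^kd(x_i,x_j)^k\ge|i-j|/n$ for all $i,j$. The map
$g(u)=x_{\lfloor nu\rfloor}$ then satisfies
\begin{equation}\label{e:approx}
\lambda^kd(g(u),g(v))^k\ge|u-v|-\frac1n\qquad(u,v\in[0,1]).
\end{equation}
Let $G_n$ be the set of all maps $g\colon[0,1]\to K$ satisfying
\eqref{e:approx}. The sets $G_1\supset G_2\supset\cdots$ are nonempty and
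closed in the product space $K^{[0,1]}$, which is compact by Tychonoff's
theorem. So they have a common element, and it satisfies \eqref{e:g}.
\end{proof}

The following result serves only to pass from analytic sets to compact ones.

\begin{theorem}[Howroyd \cite{Howroyd}]\label{t:Howroyd}
Let $t>0$. In a complete separable metric space, every analytic set $A$ whose
$t$-dimensional Hausdorff measure $\iH^t(A)$ is infinite contains a compact
set $K$ with $\iH^t(K)>0$.
\end{theorem}

We can now deduce the theorem of Keleti, M\'ath\'e and Zindulka, of which
Theorem~\ref{t:compact} is a special case.

\begin{theorem}\label{t:analytic}
Let $k$ be a positive integer. In a complete separable metric space $(X,d)$,
every analytic set $A$ with $\hdim A>k$ admits a Lipschitz surjection onto
$[0,1]^k$.
\end{theorem}

\begin{proof}
There is a compact set $K\subset A$ with $\hdim K>k$: take $K=A$ if $A$ is
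compact, and otherwise apply Theorem~\ref{t:Howroyd} with $k<t<\hdim A$.
Let $g$ and $\lambda$ be given by Theorem~\ref{t:interval}, and put
$Y=g([0,1])\subset A$. Take a Peano curve, that is, a surjection
$\gamma\colon[0,1]\to[0,1]^k$, such that
$|\gamma(u)-\gamma(v)|\le c_k|u-v|^{1/k}$ for a constant $c_k$ and all $u,v$
(see \cite[Theorem 4.55]{Milne}).

By \eqref{e:g} the map $g$ is injective, and $f=\gamma\circ g^{-1}$ is a
$c_k\lambda$-Lipschitz map of $Y$ onto $[0,1]^k$. McShane's formula
\cite{McShane}, truncated at $1$,
\[
\tilde f_i(x)=\min\Bigl\{1,\ \inf_{y\in Y}
\bigl(f_i(y)+c_k\lambda\,d(x,y)\bigr)\Bigr\},
\]
extends each coordinate $f_i$ of $f$ to a $c_k\lambda$-Lipschitz function
$A\to[0,1]$. Then $(\tilde f_1,\dots,\tilde f_k)$ is the required surjection.
\end{proof}

\begin{remark}\label{r:constant}
The proof is quantitative. If $K$ is compact, $s=k(1+1/N)$ and $\Hs(K)>0$,
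then we may take $\lambda=(8N+5)\Hs(K)^{-1/s}$. The resulting map of $K$ onto
$[0,1]^k$ has Lipschitz constant at most
$\sqrt k\,c_k(8N+5)\Hs(K)^{-1/s}$.
\end{remark}

\begin{remark}
Only the Peano curve requires $k$ to be an integer. For every real $k$ with
$0<k<\hdim K$, the map $g^{-1}$ from Theorem~\ref{t:interval} is a
$k$-H\"older map of a subset of $K$ onto $[0,1]$. On the other hand,
\eqref{e:g} bounds the distances in $K$ only from below, so we do not reprove
the Mendel--Naor theorem.
\end{remark}

\section{Further directions for research}

The proof suggests two questions.

1. The bound in Remark~\ref{r:constant} contains the factor $8N+5$, which has
order $1/(s-k)$ as $s$ decreases to $k$. What is the best possible order?

2. Corollary~\ref{c:content} holds in every metric space, even in the spaces
of large dimension in \cite[Theorem 3.1]{KMZ}, which have no Lipschitz map
onto a segment. So it is only the passage to the limit that needs a
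regularity assumption. Is there an equally short way to take this limit
directly in an analytic set, without Theorem~\ref{t:Howroyd}?

\end{document}
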